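\documentclass[envcountsame]{llncs}

\usepackage[UKenglish]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{enumerate}

\newcommand{\Rules}{\mathcal{R}}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\FR}{\mathit{F\!R}}
\newcommand{\FV}{\mathit{Var}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\up}[1]{#1^\sharp}
\newcommand{\symb}[1]{\mathtt{#1}}
\newcommand{\fo}[1]{\Rightarrow_{#1}}
\newcommand{\hd}{\twoheadrightarrow}
\newcommand{\lz}{\rightsquigarrow}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\topic}[1]{\paragraph{\textbf{#1}}}

\title{Formative Reductions by Structural Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Fuhs and Kop showed that a first-order rewrite system is non-terminating
exactly if it admits an infinite minimal \emph{formative} dependency
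chain. Their theorem rests on a lemma for postponing rewrite steps. We
prove the lemma and the theorem in full generality, using an invariant
that is defined by recursion on terms and preserved by each single
step. The proof of the lemma needs no parallel reduction, no measure on
reductions and no termination assumption.
\end{abstract}

\section{Introduction}

In~\cite{FK14}, C.\ Fuhs and C.\ Kop develop \emph{formative rules} for
many-sorted first-order rewriting, building on higher-order work of Kop
and van Raamsdonk~\cite{KR12}. Their main theorem refines the dependency
pair method~\cite{AG00}: it is enough to consider minimal chains in
which a rewrite step is made only when it helps to build the left-hand
side of the next pair. Rules that never help in this way can be left out
of a termination proof.

The difficulty lies in a postponement lemma, which turns a reduction
$s \to^* \ell\gamma$ into a \emph{formative} reduction
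$s \to^* \ell\delta$ with $\delta \to^* \gamma$. A postponed step may be
duplicated, so induction on the length of the reduction does not apply
directly. The proof in~\cite{FK14} therefore passes to parallel
reduction and uses a lexicographic induction on the number of parallel
steps and the size of $\ell$. It cuts the reduction at a root step,
transforms both halves while keeping count of the postponed steps, and
needs a further induction to see that the halves can be joined again.

Here we dispense with all of these ingredients. We define a relation
$s \lz t$ by recursion on $t$, and check that it is reflexive, that it
yields a formative reduction for any pattern matching $t$, and that it
survives a rewrite step on $t$. Each check is a short structural
induction on a term. This plan follows Kashima's proof of standardisation
for the $\lambda$-calculus~\cite{Kas00}. Our contribution is an invariant
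for formative reductions with which a root step is handled by one use of
the matching property, and nothing has to be joined afterwards.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:form} proves
the postponement lemma and the main theorem, and
Section~\ref{sec:framework} derives their counterparts for the dependency
pair framework. Section~\ref{sec:concl} concludes with a discussion of
related work. None of the proofs relies on a cited result.

\section{Preliminaries}\label{sec:prelim}

\topic{Many-sorted Rewriting}
Terms are well-sorted terms over a many-sorted signature $\Sigma$ and a
set of sorted variables. We write $\FV(t)$ for the variables of $t$, and
call $t$ \emph{linear} if none of them is repeated. Substitutions
preserve sorts and are regarded as total maps on variables.

In a \emph{rule} $\ell \to r$, both sides have the same sort and $\ell$
is not a variable. We fix a possibly infinite set $\Rules$ of rules and
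write $\to$ for its rewrite relation. A \emph{root step} is a step
$\ell\gamma \to r\gamma$ with $\ell \to r \in \Rules$. For substitutions,
$\delta \to^* \gamma$ means that $\delta(x) \to^* \gamma(x)$ for all $x$;
this implies $t\delta \to^* t\gamma$ for all $t$. A term is
\emph{terminating} if it starts no infinite reduction.

The pair $(\Sigma,\Rules)$ is a \emph{many-sorted term rewrite system}
(MTRS) if all its rules satisfy $\FV(r) \subseteq \FV(\ell)$, and it is
terminating if all its terms are. We assume this variable condition only
in Theorem~\ref{thm:main}, because~\cite{FK14} also applies postponement
to filtered rules, which may violate it.

\topic{Dependency Pairs}
The root symbols of the left-hand sides in $\Rules$ are \emph{defined}.
For each defined $f$ we add a fresh symbol $\up{f}$ with the same input
sorts and a fresh output sort. For $t = f(t_1,\ldots,t_n)$ with $f$
defined, let $\up{t} = \up{f}(t_1,\ldots,t_n)$. As no rule of $\Rules$
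mentions $\up{f}$, the reductions from $\up{t}$ correspond exactly to the
reductions from $t$ without root steps. The \emph{dependency pairs} are
\[
\DP(\Rules) = \{\, \up{\ell} \to \up{p} \mid \ell \to r \in \Rules,\
p \text{ a subterm of } r \text{ with defined root} \,\}.
\]
Let $\Pairs$ and $Q$ be sets of rules. An infinite
\emph{$(\Pairs,Q)$-chain} consists of rules $\ell_i \to r_i \in \Pairs$
and substitutions $\gamma_i$, for $i \in \N$, such that $r_i\gamma_i$
reduces to $\ell_{i+1}\gamma_{i+1}$ using $Q$. It is \emph{minimal} if no
$r_i\gamma_i$ starts an infinite $Q$-reduction.

\section{Formative Reductions}\label{sec:form}

We begin with the notions of \cite[Definitions 10 and 11]{FK14}.

\begin{definition}[Formative Reduction]\label{def:form}
The \emph{$\ell$-formative} reductions $s \to^* \ell\gamma$ are generated
by the following clauses.
\begin{enumerate}
\item If $\ell$ is not linear, every such reduction is $\ell$-formative.
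\item If $\ell$ is a variable, the empty reduction is $\ell$-formative.
\item If $\ell = f(l_1,\ldots,l_n)$, then $l_i$-formative reductions
  $u_i \to^* l_i\gamma$ of the arguments make up an $\ell$-formative
  reduction $f(u_1,\ldots,u_n) \to^* \ell\gamma$.
\item A reduction as in clause~3 remains $\ell$-formative when preceded
  by $s \to^* \ell'\sigma \to r'\sigma = f(u_1,\ldots,u_n)$, where
  $\ell' \to r' \in \Rules$ and $s \to^* \ell'\sigma$ is
  $\ell'$-formative.
\end{enumerate}
We write $s \fo{\ell} \ell\gamma$ if an $\ell$-formative reduction
$s \to^* \ell\gamma$ exists.
\end{definition}

\begin{definition}\label{def:approx}
A \emph{formative rules approximation} $\FR$ provides, for each term
$\ell$, a set $\FR(\ell,\Rules) \subseteq \Rules$ that contains every rule
applied in an $\ell$-formative reduction. Let $\FR(\Pairs,\Rules)$ be the
union of the sets $\FR(\ell,\Rules)$ for $\ell \to r \in \Pairs$. A chain
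is \emph{formative} if each $r_i\gamma_i$ reduces to
$\ell_{i+1}\gamma_{i+1}$ by an $\ell_{i+1}$-formative reduction with
rules from $\FR(\ell_{i+1},\Rules)$.
\end{definition}

From now on, $\FR$ is an arbitrary such approximation. By its definition,
a chain is formative as soon as
$r_i\gamma_i \fo{\ell_{i+1}} \ell_{i+1}\gamma_{i+1}$ for all $i$.

\begin{example}\label{ex:run}
Take the rules $\symb{a} \to \symb{b}$,\
$\symb{dup}(x) \to \symb{pair}(x,x)$ and $\symb{id}(x) \to x$, and let
$\ell = \symb{pair}(\symb{b},y)$. The reduction
\[
\symb{id}(\symb{dup}(\symb{a})) \to \symb{id}(\symb{dup}(\symb{b})) \to
\symb{id}(\symb{pair}(\symb{b},\symb{b})) \to
\symb{pair}(\symb{b},\symb{b})
\]
reaches an instance of $\ell$, but is not $\ell$-formative: it rewrites
below $\symb{id}$, although the pattern $\symb{id}(x)$ already matches. An
$\ell$-formative replacement is
\[
\symb{id}(\symb{dup}(\symb{a})) \to \symb{dup}(\symb{a}) \to
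\symb{pair}(\symb{a},\symb{a}) \to \symb{pair}(\symb{b},\symb{a}).
\]
The step $\symb{a} \to \symb{b}$ has been duplicated, and only one copy is
carried out.
\end{example}

Clauses 3 and 4 can be treated together. Write $s \hd u$, a \emph{head
reduction}, if either $s = u$, or $s \fo{\ell} \ell\sigma$ and
$u = r\sigma$ for some $\ell \to r \in \Rules$ and some $\sigma$. For
$\ell = f(l_1,\ldots,l_n)$, the two clauses then say:
\begin{equation}\label{eq:head}
\text{if } s \hd f(u_1,\ldots,u_n) \text{ and }
u_i \fo{l_i} l_i\delta \text{ for all } i, \text{ then }
s \fo{\ell} \ell\delta .
\end{equation}

The invariant $s \lz t$ expresses that a head reduction from $s$ produces
the root symbol of $t$, and that the work on the arguments can be done
later. A rule such as $\symb{id}(x) \to x$ may bring an argument to the
root, so we ask that this work can continue \emph{any} head reduction
that ends in the argument.

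\begin{definition}\label{def:inv}
We define $s \lz t$ and a set of terms $\sem{t}$ by recursion on $t$.
Write $t = f(t_1,\ldots,t_n)$, counting a variable as a symbol with
$n = 0$. Then
\begin{align*}
s \lz t \quad &\text{iff} \quad s \hd f(u_1,\ldots,u_n)
  \text{ for some } u_1 \in \sem{t_1}, \ldots, u_n \in \sem{t_n}; \\
u \in \sem{t} \quad &\text{iff} \quad s \lz t
  \text{ for every } s \text{ with } s \hd u .
\end{align*}
We write $\delta \in \sem{\gamma}$ if $\delta(x) \in \sem{\gamma(x)}$ for
all variables $x$.
\end{definition}

Two facts can be read off from this definition.
\begin{enumerate}[(a)]
\item \emph{If $u \in \sem{t}$ then $u \lz t$, and if $u \lz t$ then
  $u \to^* t$.} The first part holds because $u \hd u$. The second
  follows by induction on $t$, since $\hd$ is contained in $\to^*$.
\item \emph{We have $t \in \sem{t}$, and $t\delta \in \sem{t\gamma}$
  whenever $\delta \in \sem{\gamma}$.} Both follow by induction on $t$,
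  since $u_i \in \sem{t_i}$ for all $i$ gives
  $f(u_1,\ldots,u_n) \in \sem{f(t_1,\ldots,t_n)}$ by definition.
\end{enumerate}

\begin{lemma}[Matching]\label{lem:match}
If $s \lz \ell\gamma$ and $\ell$ is not a variable, then
$s \fo{\ell} \ell\delta$ for some $\delta \in \sem{\gamma}$.
\end{lemma}

\begin{proof}
By induction on $\ell$. If $\ell$ is not linear, then $\delta = \gamma$
works by (a) and (b). Otherwise $\ell = f(l_1,\ldots,l_n)$, where the
$l_i$ share no variables, and $s \hd f(u_1,\ldots,u_n)$ with
$u_i \in \sem{l_i\gamma}$. We choose $\delta$ on each $\FV(l_i)$
separately so that $u_i \fo{l_i} l_i\delta$. If $l_i$ is a variable, put
$\delta(l_i) = u_i$; if not, apply the induction hypothesis to
$u_i \lz l_i\gamma$. On all other variables let $\delta$ agree with
$\gamma$. Then $\delta \in \sem{\gamma}$, and $s \fo{\ell} \ell\delta$
by~\eqref{eq:head}.
\qed
\end{proof}

\begin{lemma}[Preservation]\label{lem:pres}
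If $s \lz t$ and $t \to t'$, then $s \lz t'$.
\end{lemma}

\begin{proof}
By induction on $t$, for all $s$ and $t'$. For a root step
$t = \ell\gamma \to r\gamma = t'$, Lemma~\ref{lem:match} gives
$s \fo{\ell} \ell\delta$ with $\delta \in \sem{\gamma}$. So
$s \hd r\delta$, and $r\delta \in \sem{r\gamma}$ by (b). The definition
of $\sem{r\gamma}$ now gives $s \lz r\gamma$.

For a step $t_i \to t_i'$ in an argument, the induction hypothesis gives
$\sem{t_i} \subseteq \sem{t_i'}$. Hence the head reduction that witnesses
$s \lz t$ also witnesses $s \lz t'$.
\qed
\end{proof}

This already gives the postponement lemma \cite[Lemma~13]{FK14},
including the property $\delta \to^* \gamma$ on which its applications
depend.

\begin{lemma}[Postponement]\label{lem:post}
If $s \to^* \ell\gamma$, then $s \fo{\ell} \ell\delta$ for some $\delta$
with $\delta \to^* \gamma$ that agrees with $\gamma$ outside
$\FV(\ell)$. The formative reduction uses only rules from
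$\FR(\ell,\Rules)$.
\end{lemma}

\begin{proof}
If $\ell$ is a variable, put $\delta(\ell) = s$. Otherwise, $s \lz s$ by
(b) and (a), so $s \lz \ell\gamma$ by repeated use of
Lemma~\ref{lem:pres}. Lemma~\ref{lem:match} provides $\delta$, and
$\delta \to^* \gamma$ by (a). The values outside $\FV(\ell)$ can be copied
from $\gamma$. The last claim is Definition~\ref{def:approx}.
\qed
\end{proof}

\begin{example}
Follow the first reduction of Example~\ref{ex:run} from
$s = \symb{id}(\symb{dup}(\symb{a}))$. Its first two steps keep the
witness $s \hd s$, because
\[
\symb{dup}(\symb{a}) \in \sem{\symb{dup}(\symb{a})} \subseteq
\sem{\symb{dup}(\symb{b})} \subseteq \sem{\symb{pair}(\symb{b},\symb{b})}.
\]
The root step gives $s \hd \symb{dup}(\symb{a})$, and the displayed
membership continues this to $s \hd \symb{pair}(\symb{a},\symb{a})$ with
$\symb{a} \in \sem{\symb{b}}$. Matching against
$\symb{pair}(\symb{b},y)$ then yields the second reduction of that
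example, with $\delta(y) = \symb{a}$.
\end{example}

The main theorem, \cite[Theorem~14]{FK14}, follows by inserting
Lemma~\ref{lem:post} into the usual construction of a minimal
chain~\cite{AG00,HM07}, as is also done in~\cite{FK14}.

\begin{theorem}\label{thm:main}
For every MTRS $(\Sigma,\Rules)$ and formative rules approximation $\FR$,
the following are equivalent:
\begin{enumerate}[(i)]
\item $(\Sigma,\Rules)$ is not terminating;
\item an infinite minimal formative
  $(\DP(\Rules),\FR(\DP(\Rules),\Rules))$-chain exists.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Call a non-terminating term \emph{minimal} if its proper
subterms all terminate. Every non-terminating term has a minimal subterm.
An infinite reduction from a minimal term $t$ must contain a root step.
Thus the root of $t$ is defined, and $\up{t}$ is terminating.

Given a minimal $t$, let $\ell\gamma \to r\gamma$ be the first root step
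of such a reduction. Then $\up{t} \to^* \up{\ell}\gamma$, and
Lemma~\ref{lem:post} gives $\up{t} \fo{\up{\ell}} \up{\ell}\delta$ with
$\delta \to^* \gamma$. Since $r\delta \to^* r\gamma$, the term $r\delta$
is non-terminating; let $t'$ be a minimal subterm of it. For
$x \in \FV(r) \subseteq \FV(\ell)$, the term $\delta(x)$ terminates, being
a subterm of the reduct $\up{\ell}\delta$ of $\up{t}$. So $t' = p\delta$
for a non-variable subterm $p$ of $r$. The root of $p$ is that of $t'$,
and hence defined. We have found $\up{\ell} \to \up{p} \in \DP(\Rules)$
with
\[
\up{t} \fo{\up{\ell}} \up{\ell}\delta
\qquad\text{and}\qquad \up{p}\delta = \up{(t')} .
\]
Repeating this with $t'$ in place of $t$ produces an infinite chain whose
connecting reductions are formative. By Definition~\ref{def:approx}, they
use only rules in $\FR(\DP(\Rules),\Rules)$. Each instantiated right-hand
side $\up{(t')}$ terminates under $\Rules$, and so under any subset of
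$\Rules$. This proves (ii).

Assume (ii), and let the chain consist of pairs
$\up{\ell_i} \to \up{p_i}$ and substitutions $\gamma_i$. One
$\Rules$-step takes $\ell_i\gamma_i$ to a term containing $p_i\gamma_i$,
and $p_i\gamma_i \to^* \ell_{i+1}\gamma_{i+1}$. Performing these
reductions one after another, in context, gives an infinite reduction of
$\Sigma$-terms.
\qed
\end{proof}

\section{Consequences for the Dependency Pair Framework}
\label{sec:framework}

Lemma~\ref{lem:post} does not require $s$ to terminate. It therefore also
applies to chains that are not minimal, and we recover
\cite[Lemma~16]{FK14} by the argument given there.

\begin{lemma}\label{lem:chain}
Every infinite $(\Pairs,\Rules)$-chain becomes a formative
$(\Pairs,\FR(\Pairs,\Rules))$-chain after a suitable change of its
substitutions.
\end{lemma}

\begin{proof}
Let the chain have pairs $\ell_i \to r_i$ and substitutions $\gamma_i$,
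and put $\delta_0 = \gamma_0$. If $\delta_i \to^* \gamma_i$, then
$r_i\delta_i \to^* r_i\gamma_i \to^* \ell_{i+1}\gamma_{i+1}$. So
Lemma~\ref{lem:post} gives $\delta_{i+1}$ with
$r_i\delta_i \fo{\ell_{i+1}} \ell_{i+1}\delta_{i+1}$ and
$\delta_{i+1} \to^* \gamma_{i+1}$.
\qed
\end{proof}

In particular, to exclude infinite $(\Pairs,\Rules)$-chains it suffices
to exclude all infinite $(\Pairs,\FR(\Pairs,\Rules))$-chains, minimal or
not. This is the soundness of the rule removal processor
\cite[Theorem~17]{FK14}. The reduction pair processors of
\cite[Theorems 19, 26 and 28]{FK14} use postponement only through
Lemma~\ref{lem:chain}, so their proofs can be kept as they are.

\section{Conclusions}\label{sec:concl}

We have reduced the existence of formative reductions to a matching
property and a one-step preservation property of a single invariant.
Duplicating rules need no attention, since fact (b) holds however often a
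variable occurs. Collapsing rules need none either, since the definition
of $\sem{t}$ provides for them. Non-linear patterns are settled by one
line in Lemma~\ref{lem:match}.

\topic{Related Work}
The definitions of formative reductions and approximations, and the
statements of Lemmas~\ref{lem:post} and~\ref{lem:chain} and
Theorem~\ref{thm:main}, are due to Fuhs and Kop~\cite{FK14}. Higher-order
forms of postponement appear in~\cite{KR12,Kop12,FK19}. The form in Kop's
thesis~\cite{Kop12} assumes that $s$ terminates. Under that assumption,
one can replace the count of parallel steps by well-founded induction on
$s$ with respect to reduction and the subterm relation. This is enough
for Theorem~\ref{thm:main}, but not for Lemma~\ref{lem:chain}. It also
retains the cut at a root step and, with Definition~\ref{def:form}, the
separate induction that joins the two halves.

Postponement is a close relative of standardisation. For left-linear
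first-order systems, see Suzuki~\cite{Suz96}. Kesner, Lombardi and
R\'{\i}os~\cite{KLR11} treat head steps directed by a pattern, using
developments. The closest predecessor of our argument is
Kashima's~\cite{Kas00}. He describes standard reductions inductively, as
head steps followed by standard reductions of the components, and shows
that this relation absorbs a further step on the right. Our relation
$\lz$ and Lemmas~\ref{lem:match} and~\ref{lem:pres} adapt that idea to
pattern matching.

A direct adaptation would also have to show that $\hd$ is transitive,
which amounts to the joining argument of~\cite{FK14}. The quantifier in
the definition of $\sem{t}$ removes this obligation. The device itself is
familiar: it is in the spirit of Tait's computability
predicates~\cite{Tai67}, and of representing a list by its action under
concatenation~\cite{Hug86}.

\topic{Future Work}
Fuhs and Kop~\cite{FK14} ask for a higher-order form of
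Lemma~\ref{lem:chain}. We have not addressed this question. Since the
present proof uses neither termination nor step counts, it would be
interesting to see whether Definition~\ref{def:inv} extends to terms with
binders. The main task would be to establish fact (b) when substitution
passes under a $\lambda$.

\end{document}
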